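\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pp}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\lcx}{\prec_{\mathrm{cx}}}
\newcommand{\lecx}{\preceq_{\mathrm{cx}}}
\newcommand{\Xm}{X^{(m)}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2.}}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp convex order comparison for percolation\\ on grandparent graphs of Bienaym\'e trees}
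\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_c$ be the bond percolation threshold of the grandparent graph of a Bienaym\'e tree with mean offspring $m>1$. M\'enard and S\'enizergues proved that $p_c$ decreases when the offspring law increases in the convex order, provided that the smaller law has a small enough support. They located the best bound on this support between $(1+o(1))m^4$ and $(2+o(1))m^4$. We determine this bound exactly for every $m$. It equals $28$ for $m=2$, and $m^4+m^3+O(m^2)$ as $m\to\infty$. More generally, we find all the pairs of bounds on the two supports under which the comparison holds, and we characterise the laws whose threshold is lowered by every increase in the convex order. Finally, we solve the maximisation problem for $p_c$ at every mean. There is an algebraic number $m_*\approx1.0564$ such that the least variable law is the unique maximiser for $m\geq m_*$, which was known for $m\geq1.569$. For $m<m_*$ there is no maximiser, and we compute the supremum.
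\end{abstract}

\section{Introduction}

\subsection{Model and questions}

Fix $m\in(1,\infty)$. Throughout the paper, the letters $X$ and $Y$, with or without indices, stand for random variables with values in $\Z_+=\{0,1,\dots\}$ and mean $m$. The generating functions of $X$ and $Y$ are denoted by $\phi$ and $\psi$, and bounds such as $X\leq N$ are meant almost surely.

Given a Bienaym\'e tree $T$ with offspring distributed as $X$, joining each vertex of height at least $2$ to its grandparent produces the \emph{grandparent graph} $\GP(T)$. Keep each edge of $\GP(T)$ independently with probability $p$. We call $p_c(X)$ the infimum of the values of $p$ for which the root lies in an infinite cluster with positive annealed probability.

M\'enard and S\'enizergues \cite{MS26} found an equation for this parameter. For $p\in[0,1)$, let $f_X(p)$ be the only $x\in[0,1]$ such that
\begin{equation}\label{eq:fixed}
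x=1-p+p(1-p)\phi(x),
\end{equation}
and put
\[
F_m(p,v):=(1-p)^2\left(1-mp+p^2(m-1)v\right)v-(m-1).
\]
Then $p_c(X)$ is the only root in $(0,m^{-2})$ of
\begin{equation}\label{eq:critical}
F_m\left(p,\phi'(f_X(p))\right)=0.
\end{equation}

They used this equation to study the effect of variability on $p_c$. Recall that $X\lecx Y$ in the convex order \cite{SS07} if $\Ec{f(X)}\leq\Ec{f(Y)}$ for all convex $f$; the notation $X\lcx Y$ excludes equality in law. The minimum for this order is the law with mean $m$ carried by $\{\lfloor m\rfloor,\lceil m\rceil\}$, and $\Xm$ denotes a random variable with this law. For an integer $N\geq m$ and $M\in\{N,N+1,\dots\}\cup\{\infty\}$, let us call the pair $(N,M)$ \emph{admissible} if
\[
X\leq N,\quad Y\leq M,\quad X\lcx Y\qquad\Longrightarrow\qquad p_c(X)>p_c(Y).
\]
The main theorem of \cite{MS26} says that $(N,\infty)$ is admissible whenever
\[
N\leq N(m):=\left\lfloor1+\frac{(m-1)^2(m^3+1)}{m}\right\rfloor=m^4-2m^3+O(m^2).
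\]
This is informative for $m\geq m_1\approx1.5682$, in which case it shows that $\Xm$ maximises $p_c$. In the other direction, \cite[Theorems~4 and~5]{MS26} provide an integer $N'(m)\leq(2+o(1))m^4$ such that $(N'(m),\infty)$ is not admissible, and show that $\Xm$ is not a maximiser when $m-1$ is small. This leaves two questions, which we answer for every $m>1$. \emph{Exactly which pairs are admissible? What is the supremum of $p_c$, and which laws achieve it?}

\subsection{Main result: the optimal bounds on the supports}

For $x\in(0,1)$, $p\in(0,m^{-2}]$ and an integer $L\geq2$, set
\[
A_L(x):=\frac{L(x-x^L)}{x^L-1+L(1-x)},\qquad A_\infty(x):=\frac{x}{1-x},\qquad R_X(p,x):=\frac{p(1-p)\,x\,\phi''(x)}{1-p(1-p)\phi'(x)}.
\]
Writing $x_c(X):=f_X(p_c(X))$, we define for $2\leq L\leq\infty$ the threshold
\begin{equation}\label{eq:K}
K_L(X):=1+A_L(x_c(X))-R_X\left(p_c(X),x_c(X)\right).
\end{equation}
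Admissibility is decided by the thresholds of the single law $\Xm$.

\begin{theorem}\label{thm:main}
Let $m>1$, let $N\geq m$ be an integer, and let $M\in\{N,N+1,\dots\}\cup\{\infty\}$ satisfy $M>m$. Put $k:=\min(N,M-1)$ and $L:=M-k+1$. Then $(N,M)$ is admissible if and only if
\[
k\leq K_L(\Xm).
\]
When this inequality fails, there exist $X\leq N$ and $Y\leq M$ with $X\lcx Y$ and $p_c(X)<p_c(Y)$.
\end{theorem}

The conditions $N\geq m$ and $M>m$ only discard cases where there are no laws to compare. The first point below is the optimal form of \cite[Theorem~1]{MS26}.

\begin{corollary}\label{cor:optimal}
Set $N_*(m):=\lfloor K_\infty(\Xm)\rfloor$ and $M_*(m):=1+\lfloor K_2(\Xm)\rfloor$.
\begin{enumerate}[label=(\roman*)]
\item For $N\geq m$, the pair $(N,\infty)$ is admissible if and only if $N\leq N_*(m)$. As $m\to\infty$,
\[
N_*(m)=m^4+m^3+O(m^2).
\]
\item For $M>m$, the pair $(M,M)$ is admissible if and only if $M\leq M_*(m)$. As $m\to\infty$,
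\[
M_*(m)=2m^4+2m^3+O(m^2).
\]
\item Let $\alpha,\tau>0$, and suppose that $N\sim\alpha m^4$ and $M-N\sim\tau m^4$ as $m\to\infty$. For $m$ large, the pair $(N,M)$ is admissible if $\alpha<\kappa(\tau)$ and is not if $\alpha>\kappa(\tau)$, where
\[
\kappa(\tau):=\frac{\tau(1-e^{-\tau})}{e^{-\tau}-1+\tau}.
\]
\end{enumerate}
\end{corollary}

Since $\kappa(0+)=2$ and $\kappa(\infty)=1$, the last point interpolates between the two constants found in \cite{MS26}.

\begin{remark}
For $m=2$, the value $p_c(X^{(2)})\approx0.158656326$ of \cite{Spa09,MS26} gives $x_c(X^{(2)})\approx0.965873$, $K_\infty(X^{(2)})\approx28.95$ and $K_2(X^{(2)})\approx57.26$. Thus $N_*(2)=28$ and $M_*(2)=58$. The bounds of \cite{MS26} were $5\leq N_*(2)<84$.
\end{remark}

\subsection{A criterion for a given law}

Theorem~\ref{thm:main} concerns all the laws on $\{0,\dots,N\}$ at once. Its proof goes through an exact criterion for each of them.

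\begin{theorem}\label{thm:law}
Let $X$ be bounded, let $N$ be the largest point of its support, and let $N<M\leq\infty$. The inequality $p_c(X)>p_c(Y)$ holds for all $Y\leq M$ such that $X\lcx Y$ if and only if $N\leq K_{M-N+1}(X)$.
\end{theorem}

An unbounded $X$ always admits some $Y$ with $X\lcx Y$ and $p_c(X)<p_c(Y)$, by \cite[Theorem~4(i)]{MS26}. So, with no assumption on $X$, every increase of $X$ in the convex order lowers $p_c$ if and only if $X\leq K_\infty(X)$.

\begin{remark}
This can happen for supports much larger than $N_*(m)$. Let $X$ be carried by $\{0,N\}$, and let $N\to\infty$ with $m$ fixed. Then $p_c(X)\to0$, by the proof of \cite[Theorem~6(i)]{MS26}. Hence the last term in \eqref{eq:K} is $o(N)$, and \eqref{eq:critical} gives $m\,x_c(X)^{N-1}\to m-1$. It follows that $K_\infty(X)/N\to1/\log\frac{m}{m-1}$, which exceeds $1$ when $m>\frac{e}{e-1}$.
\end{remark}

\subsection{How large can \texorpdfstring{$p_c$}{pc} be?}

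Let $\overline p(m)$ be the supremum of $p_c$ over all laws with mean $m$. Put $\gamma:=\frac{\sqrt5-1}{2}$ and
\begin{equation}\label{eq:H}
H(p):=(1-p)^3s-(1-p-p^2)\left(1+s(1-p-s)\right),\qquad\text{where } s=s(p):=1-2p\sqrt{1-p}.
\end{equation}
We will see that $H$ has a single zero $p_*\approx0.61203$ in $[\frac12,\gamma]$. We set
\[
m_*:=\frac{1-2p_*^2}{p_*(1-p_*)}\approx1.0564.
\]

\begin{theorem}\label{thm:max}
Let $m>1$.
\begin{enumerate}[label=(\roman*)]
\item If $m\geq m_*$, then $\overline p(m)$ is achieved by the law of $\Xm$, and by no other law.
\item If $m<m_*$, then no law achieves $\overline p(m)$. This number is the only root in $(0,m^{-2})$ of $F_m(p,V_m(p))=0$, where
\begin{equation}\label{eq:V}
V_m(p):=\frac{1-\sqrt{4p^2(1-p)+\dist\left(1-p-p^2,\,[0,(m-1)p(1-p)]\right)^2}}{p(1-p)}.
\end{equation}
\item If $m\leq\frac{41+9\sqrt5}{58}\approx1.0539$, then $\overline p(m)$ is the root in $(0,1)$ of $(1-p)^3(1-(m-1)p)=m-1$.
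\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:law}, this shows that $N_*(m)\geq\lceil m\rceil$ exactly when $m\geq m_*$. Thus $m_*$ is the sharp replacement for $m_1$, both in the comparison theorem and in the extremal property.

\subsection{Related models and earlier results}

Without the long edges, the threshold is $1/m$ whatever the offspring law \cite{Lyo90}. Grandparent graphs of regular trees go back to Trofimov \cite{Tro85}, and the binary case is one of the examples treated by \v{S}pakulov\'a \cite{Spa09}. As far as we know, \cite{MS26} is the only earlier work on the questions above, and all our probabilistic input comes from it. We also borrow three ideas from that paper: bounding $\psi'-\phi'$ by a multiple of $\psi-\phi$ (its Lemma~20), building counter-examples by splitting an atom (its Lemma~24), and sending a vanishing mass to infinity (its Theorem~6). Lemmas~\ref{lem:derivative} and~\ref{lem:split} below extend the first two. The main new ingredients are the differential inequalities behind Propositions~\ref{prop:global} and~\ref{prop:worst}.

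Similar questions have been studied for the giant component of the configuration model. Leskel\"a and Ngo \cite{LN17} showed that its size is not monotone for the convex order on degree distributions, and they recovered monotonicity under extra assumptions by comparing derivatives of generating functions. Extremal degree distributions at a given mean are studied in \cite{BT12,DRT18}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} lists the results of \cite{MS26} that we use, and gives estimates on $A_L$ and $R_X$. Section~\ref{sec:mono} shows that the conditions of Theorems~\ref{thm:main} and~\ref{thm:law} are sufficient. In Section~\ref{sec:counter} we show that they are necessary, and we prove Corollary~\ref{cor:optimal} and Theorem~\ref{thm:max}.

\section{The critical parameter and the thresholds}\label{sec:prelim}

\subsection{Notation and known facts}

From now on we abbreviate
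\[
q:=p(1-p),\qquad z:=\frac{x}{1-x},\qquad h_j(x):=x^j(1-x)^2\quad(j\geq0).
\]
For $p\in(0,m^{-2}]$ we have $m\leq p^{-1/2}$, and therefore
\begin{equation}\label{eq:mq}
mq\leq\sqrt p\,(1-p)\leq\frac{2}{3\sqrt3}<\frac25.
\end{equation}
The next statement gathers Theorem~10, Lemmas~11, 12, 17 and~18, and Propositions~14 and~15 of \cite{MS26}, together with formulas from their proofs.

\begin{proposition}[M\'enard and S\'enizergues]\label{prop:MS}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{MS:f} On $(0,\frac1m)$, the function $f_X$ is decreasing and satisfies $p^2<1-f_X(p)\leq\frac{p^2}{1-mq}\leq p$.
\item\label{MS:root} The function $p\mapsto F_m(p,\phi'(f_X(p)))$ is continuous and strictly decreasing on $[0,m^{-2}]$. It vanishes at $p_c(X)\in(0,m^{-2})$ and is negative on $(p_c(X),\frac1m)$.
\item\label{MS:F} We have $F_m(m^{-2},m)<0$, and
\begin{align*}
\partial_vF_m(p,v)&=(1-p)^2\left(1-mp+2p^2(m-1)v\right),\\
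-\partial_pF_m(p,v)&=v(1-p)\left(2+m-3mp+2p(2p-1)(m-1)v\right).
\end{align*}
The first line is positive on $[0,\frac1m)\times[0,\infty)$, and the second on $[0,m^{-2}]\times(0,m]$.
\item\label{MS:sign} With $p=p_c(X)$, the numbers $p_c(Y)-p_c(X)$ and $\psi'(f_Y(p))-\phi'(f_X(p))$ have the same sign.
\item\label{MS:asymp} As $m\to\infty$, we have $p_c(\Xm)=m^{-2}-m^{-3}+O(m^{-4})$.
\item\label{MS:cx} We always have $\Xm\lecx X$. If $X\lcx Y$, then on $(0,1)$
\begin{equation}\label{eq:expansion}
\psi-\phi=\sum_{j\geq0}d_jh_j,\qquad\text{where } d_j:=\Ec{(Y-j-1)_+}-\Ec{(X-j-1)_+},
\end{equation}
and the $d_j$ are non-negative and not all zero.
\end{enumerate}
\end{proposition}

Observe that $d_j=0$ for $j\geq N-1$ when $X$ and $Y$ are both at most $N$.

\subsection{A study of the functions \texorpdfstring{$A_L$ and $R_X$}{A and R}}

For an integer $L\geq2$, let
\begin{equation}\label{eq:g}
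g_L(x):=\frac{x^L-1}{L}+1-x=\frac{(1-x)^2}{L}P_L(x),\qquad\text{where } P_L(x):=\sum_{i\geq0}(L-1-i)_+\,x^i.
\end{equation}
Then $A_L=-xg_L'/g_L$. The role of $g_L$ is that $x^{k-1}g_L(x)$ is the change in a generating function when a unit mass at $k$ is split between $k-1$ and $k-1+L$, with the mean preserved.

\begin{lemma}\label{lem:A}
For $x\in(0,1)$, the sequence $(A_L(x))_{L\geq2}$ is non-increasing, starts at $A_2(x)=2z$ and converges to $A_\infty(x)=z$. Moreover, $xA_L'(x)\geq(1+z)A_L(x)$ for $2\leq L\leq\infty$.
\end{lemma}

\begin{proof}
If $b_0,\dots,b_r>0$ and $a_i/b_i$ is monotone in $i$, then $\sum_ia_ix^i/\sum_ib_ix^i$ is monotone in the same direction on $(0,\infty)$. Indeed, the numerator of its derivative is $\sum_{i<j}(j-i)(a_jb_i-a_ib_j)x^{i+j-1}$.

This shows that $P_L/P_{L+1}$ is non-increasing, that is, $P_L'/P_L\leq P_{L+1}'/P_{L+1}$. As $A_L=2z-xP_L'/P_L$, we get $A_2=2z$ and $A_{L+1}\leq A_L$. The limit is read off the definition of $A_L$.

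For the same reason, $A_L(x)/z=L(1+x+\dots+x^{L-2})/P_L(x)$ is non-decreasing in $x$, and so is $A_\infty(x)/z=1$. Hence $xA_L'/A_L\geq x\,\frac{\mathrm d}{\mathrm dx}\log z=1+z$.
\end{proof}

We will need to know how $A_L-R_X$ crosses certain levels. Set
\begin{equation}\label{eq:Gamma}
\Gamma:=x\,\partial_x\left(A_L(x)-R_X(p,x)\right).
\end{equation}

\begin{lemma}\label{lem:crossing}
Let $X\leq N$ for an integer $N$, and let $p\in(0,m^{-2}]$, $x\in(0,1)$ and $2\leq L\leq\infty$. Write $A=A_L(x)$, $R=R_X(p,x)$ and $\delta:=z-R$.
\begin{enumerate}[label=(\alph*)]
\item\label{cr:a} We have $0\leq R\leq\frac{mq}{1-mq}(N-1)x\leq\frac23(N-1)x$.
\item\label{cr:b} If $A-R=N-1$, then $0<\delta\leq N-1$ and $\Gamma\geq A(1+\delta)$.
\item\label{cr:c} If $L=2$ and $A-R=N-2$, then $\delta>0$, $(N-1)x<N-2$ and $\Gamma\geq N-2+2z\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point \ref{cr:a} follows from $\phi'\leq m$, $\phi''\leq(N-1)m$ and \eqref{eq:mq}. Next, $x\phi'''(x)\leq(N-2)\phi''(x)$ term by term, so that
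\[
x\,\partial_xR=R+R^2+\frac{qx^2\phi'''(x)}{1-q\phi'(x)}\leq R(N-1+R).
\]
With Lemma~\ref{lem:A}, this gives
\begin{equation}\label{eq:Gammabound}
\Gamma\geq A(1+z)-R(N-1+R).
\end{equation}

Suppose that $A-R=N-1$. Then \ref{cr:a} yields $R\leq\frac23(A-R)$, so $R\leq\frac25A\leq\frac45z$ and $\delta>0$. Also $\delta\leq A-R=N-1$, and the right-hand side of \eqref{eq:Gammabound} equals $A(1+\delta)$. This proves \ref{cr:b}.

Suppose now that $A=2z=N-2+R$. If we had $z\geq N-2$, then $(N-1)x\leq(z+1)x=z$, and \ref{cr:a} would give $2z\leq z+\frac23z$, which is absurd. Hence $z<N-2$. This is equivalent to $(N-1)x<N-2$, and it gives $\delta=N-2-z>0$. The right-hand side of \eqref{eq:Gammabound} now equals $A(1+z)-R(A+1)=N-2+2z\delta$, which proves \ref{cr:c}.
\end{proof}

\section{Monotonicity below the thresholds}\label{sec:mono}

\paragraph{Outline of the proof.}
The inequality $N\leq K_L(X)$ means that splitting a small mass from $N$ to $N-1$ and $N-1+L$ does not raise $p_c$ at first order. In Section~\ref{sec:global}, we show that this one infinitesimal condition controls all increases in the convex order, however large. In Section~\ref{sec:worst}, we show that it is inherited from $\Xm$ by all other laws. Both steps use the following elementary fact.
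\begin{equation}\label{eq:barrier}
\parbox{0.86\textwidth}{\emph{Let $\Lambda$ be a $C^1$ function on an interval with smallest element $t_0$. If $\Lambda(t_0)\geq a$, and if $\Lambda'>0$ at every point where $\Lambda=a$, then $\Lambda(t)>a$ for all $t>t_0$.}}
\end{equation}
Indeed, $\Lambda>a$ just after $t_0$, and at a first return to the level $a$ the derivative would be non-positive.

\subsection{From an infinitesimal to a global comparison}\label{sec:global}

For $M=\infty$ and $x\geq\frac12$, the next lemma is \cite[Lemma~20]{MS26}.

\begin{lemma}\label{lem:derivative}
Let $X\leq N$ and $Y\leq M$ with $N<M\leq\infty$, and suppose that $X\lcx Y$. Put $L:=M-N+1$ and $h:=\psi-\phi$. Then, for $x\in(0,1)$,
\[
-xh'(x)\geq\left(A_L(x)-N+1\right)h(x).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:expansion}, we have $d_{N-1+i}=\sum_{\ell\geq2}\Pp{Y=N-1+\ell}(\ell-1-i)_+$ for $i\geq0$, because $X\leq N$. Using \eqref{eq:g}, we obtain
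\[
h(x)=\sum_{j=0}^{N-2}2d_j\,x^jg_2(x)+\sum_{\ell=2}^{L}\ell\,\Pp{Y=N-1+\ell}\,x^{N-1}g_\ell(x).
\]
Thus $h$ is a combination, with non-negative and summable coefficients, of functions $u=x^jg_\ell$ with $j\leq N-1$ and $\ell\leq L$. By Lemma~\ref{lem:A}, each of them satisfies
\[
-xu'=(A_\ell-j)\,u\geq(A_L-N+1)\,u.
\]
We may differentiate the sum term by term, since $|g_\ell|\leq1$ and $|g_\ell'|\leq1$ on $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:global}
In the setting of Lemma~\ref{lem:derivative}, if $N\leq K_L(X)$, then $p_c(X)>p_c(Y)$.
\end{proposition}

\begin{proof}
Fix $p=p_c(X)$, and write $x_0:=f_X(p)$ and $y:=f_Y(p)$. The function $D(x):=x-1+p-q\phi(x)$ has derivative $1-q\phi'>0$. Equation \eqref{eq:fixed} for $X$ and for $Y$ gives
\[
D(x_0)=0\qquad\text{and}\qquad D(y)=qh(y)>0,
\]
so that $x_0<y<1$.

By assumption, the function $x\mapsto A_L(x)-R_X(p,x)$ is at least $N-1$ at $x_0$. By Lemma~\ref{lem:crossing}\ref{cr:b} and \eqref{eq:barrier}, it is larger than $N-1$ on $(x_0,1)$. In terms of $a(x):=(A_L(x)-N+1)/x$, this reads
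\[
q\phi''(x)<a(x)D'(x)\qquad\text{for } x\in(x_0,1).
\]
The function $a$ is non-decreasing, because $xA_L'\geq A_L$ by Lemma~\ref{lem:A}. Integrating, and then applying Lemma~\ref{lem:derivative}, we find
\[
q\left(\phi'(y)-\phi'(x_0)\right)<\int_{x_0}^ya(x)D'(x)\,\mathrm dx\leq a(y)D(y)=q\,a(y)h(y)\leq-qh'(y).
\]
Hence $\psi'(y)=\phi'(y)+h'(y)<\phi'(x_0)$, and Proposition~\ref{prop:MS}\ref{MS:sign} gives the result.
\end{proof}

\subsection{Moving along a segment of laws}\label{sec:segment}

Let $X_0$ and $X_1$ be bounded, with generating functions $\phi_0$ and $\phi_1$, and let $h:=\phi_1-\phi_0$. For $t\in[0,1]$, let $X_t$ have generating function $\phi_t:=\phi_0+th$. In this subsection and the next,
\[
p=p_c(X_t),\qquad x=x_c(X_t),\qquad v=\phi_t'(x),\qquad A=A_L(x),\qquad R=R_{X_t}(p,x).
\]
The quantity $\Gamma$ is given by \eqref{eq:Gamma} for $X_t$, all functions are evaluated at these points, and a dot denotes a derivative in $t$. We also put
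\[
w:=1-qv,\qquad c:=1-(1-2p)\phi_t(x),\qquad\lambda:=-\frac{\partial_pF_m(p,v)}{\partial_vF_m(p,v)}.
\]
These three numbers are positive, and $c\geq\min(1,2p)$. Finally, let
\[
B:=\frac{qx\lambda}{c},\qquad\eta:=\frac{(2p-1)xR}{cq},\qquad Q:=\frac{\Gamma-\eta}{B+R}.
\]

\begin{lemma}\label{lem:flow}
The quantities $p$, $x$ and $K_L(X_t)$ are $C^1$ functions of $t\in[0,1]$, and
\begin{align}
\dot p&=\frac qc\cdot\frac{xh'+Rh}{B+R},\label{eq:pdot}\\
\frac{wx}{q}\,\frac{\mathrm d}{\mathrm dt}K_L(X_t)&=\Gamma h-(x^2h''+Rxh')-Q\,(xh'+Rh).\label{eq:Kdot}
\end{align}
\end{lemma}

\begin{proof}
The pair $(p,x)$ is the only solution in $(0,m^{-2})\times(0,1)$ of the polynomial system
\[
x-1+p-q\phi_t(x)=0,\qquad F_m(p,\phi_t'(x))=0.
\]
Its Jacobian determinant in $(p,x)$ is $(c\phi_t''+w\lambda)\,\partial_vF_m>0$. The implicit function theorem therefore gives the regularity, together with
\[
w\dot x=qh-c\dot p\qquad\text{and}\qquad\lambda\dot p=h'+\phi_t''\,\dot x.
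\]
Multiply the second relation by $qx$ and use $qx\phi_t''=Rw$. The first relation then yields $(qx\lambda+cR)\dot p=q(xh'+Rh)$, which is \eqref{eq:pdot}.

The quantity $R$ depends on $t$ through $x$, through $q$ and through $\phi_t$. Since $\partial_qR=R/(qw)$, the chain rule gives
\[
\frac{\mathrm d}{\mathrm dt}K_L(X_t)=\frac{\Gamma}{x}\,\dot x-\frac{(1-2p)R}{qw}\,\dot p-\frac qw\,(xh''+Rh').
\]
After multiplication by $wx/q$ and substitution of $w\dot x=qh-c\dot p$, the right-hand side becomes
\[
\Gamma h-(x^2h''+Rxh')-(\Gamma-\eta)\,\frac{c\dot p}{q}.
\]
Now \eqref{eq:Kdot} follows from \eqref{eq:pdot}.
\end{proof}

The next lemma controls the two terms which account for the motion of $p$.

\begin{lemma}\label{lem:errors}
Suppose that $X_t\leq N$ for an integer $N$.
\begin{enumerate}[label=(\alph*)]
\item\label{er:eta} We have $\eta\leq(N-1)x$.
\item\label{er:B} If $N\geq3$ and $A-R=N-1$, then $B\leq2(N-1)$.
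\end{enumerate}
\end{lemma}

\begin{proof}
If $p\leq\frac12$, then $\eta\leq0$. If $p>\frac12$, then $c\geq1$, and Lemma~\ref{lem:crossing}\ref{cr:a} gives
\[
\eta\leq(N-1)x^2\,\frac{m(2p-1)}{1-mq}.
\]
The last fraction is smaller than $1$, because $m(2p-1+q)=m(p-(1-p)^2)<1$. This proves \ref{er:eta}.

We turn to \ref{er:B}. By Proposition~\ref{prop:MS}\ref{MS:F},
\[
q\lambda=pv\cdot\frac{(2+m-3mp)+2p(2p-1)(m-1)v}{(1-mp)+2p^2(m-1)v}\leq pv\cdot\max\left(3+\frac{m-1}{1-mp},\ \frac{2p-1}{p}\right).
\]
As $p\leq m^{-2}$ and $v\leq m$, this is at most $pm(3+m)\leq1+3\sqrt p$. Consequently,
\[
B\leq\frac{(1+3\sqrt p)\,x}{\min(1,2p)}.
\]
For $p\geq\frac12$ this gives $B\leq4$, and for $\frac9{25}\leq p\leq\frac12$ it gives $B\leq\frac{25}{18}+\frac52<4$. In both cases $B\leq2(N-1)$.

Suppose that $p<\frac9{25}$. Proposition~\ref{prop:MS}\ref{MS:f} and \eqref{eq:mq} give $1-x\leq\frac53p^2$, and Lemma~\ref{lem:crossing}\ref{cr:a} gives $z\leq A=N-1+R\leq\frac53(N-1)$. Hence $x=z(1-x)\leq\frac{25}{9}p^2(N-1)\leq p(N-1)$, and $B\leq\frac75(N-1)$.
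\end{proof}

\subsection{Reduction to the least variable law}\label{sec:worst}

\begin{proposition}\label{prop:worst}
Let $N$, $M$, $k$ and $L$ be as in Theorem~\ref{thm:main}, and suppose that $K_L(\Xm)\geq k$. Then $K_L(X)>k$ for every $X\leq N$ which is not distributed as $\Xm$.
\end{proposition}

\begin{proof}
Consider the segment from $X_0=\Xm$ to $X_1=X$, along which $X_t\leq N$. By \eqref{eq:barrier}, it is enough to show that \eqref{eq:Kdot} is positive at any $t$ such that $K_L(X_t)=k$. Fix such a $t$, so that $A-R=k-1$, and write $\delta=z-R$. If $N<M$, then $k=N$ and Lemma~\ref{lem:crossing}\ref{cr:b} applies. If $N=M$, then $k=N-1$ and $L=2$, and Lemma~\ref{lem:crossing}\ref{cr:c} applies. In both cases, $\delta>0$ and $\Gamma>0$.

\step{1}{reduction to one inequality}
By Proposition~\ref{prop:MS}\ref{MS:cx}, we have $h=\sum_{j=0}^{N-2}d_jh_j$, where the $d_j$ are non-negative and not all zero. With $b_j:=2z-R-j$, the identities
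\[
xh_j'=-(2z-j)\,h_j\qquad\text{and}\qquad x^2h_j''=\left((2z-j)^2-2z^2-j\right)h_j
\]
give
\begin{equation}\label{eq:hj}
xh_j'+Rh_j=-b_jh_j\qquad\text{and}\qquad x^2h_j''+Rxh_j'=\left((2z-j)b_j-2z^2-j\right)h_j.
\end{equation}
The right-hand side of \eqref{eq:Kdot} is therefore $\sum_{j=0}^{N-2}d_jh_jS_j$, where
\[
S_j:=\Gamma+2z^2+j+b_j\,(Q-2z+j).
\]
For $0\leq j\leq N-2$, we have $b_0\geq b_j\geq A-R-(N-2)\geq0$. Hence
\[
S_j\geq\Gamma+2z^2+b_j(Q-2z)\geq\min\left(\Gamma+2z^2,\ S_0\right),
\]
since the middle expression is affine in $b_j\in[0,b_0]$. It remains to prove that
\[
S_0=\Gamma-2z\delta+(2z-R)\,Q
\]
is positive. Note that $2z-R=z+\delta>0$.

\step{2}{the case $N<M$}
Here $\Gamma\geq A(1+\delta)$, and $\eta\leq N-1\leq A$ by Lemma~\ref{lem:errors}\ref{er:eta}. Thus
\[
Q\geq\frac{A\delta}{B+R}>0.
\]
If $N=2$, then $\delta\leq1$, so that $\Gamma\geq z(1+\delta)\geq2z\delta$ and $S_0>0$. If $N\geq3$, then Lemma~\ref{lem:errors}\ref{er:B} gives $B+R\leq2(A-R)+R=2A-R$. Therefore
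\[
S_0\geq A(1+\delta)-2z\delta+\frac{(2z-R)A\delta}{2A-R}=A+\frac{2\delta\,(A-z)(A-R)}{2A-R},
\]
which is positive because $A\geq z$.

\step{3}{the case $N=M$}
Lemmas~\ref{lem:crossing}\ref{cr:c} and~\ref{lem:errors}\ref{er:eta} give $\eta\leq(N-1)x<N-2\leq\Gamma-2z\delta$. Hence $Q>0$ and $\Gamma-2z\delta>0$, so that $S_0>0$.
\end{proof}

\section{Counter-examples and large critical parameters}\label{sec:counter}

\subsection{Splitting an atom}

The counter-examples of \cite{MS26} split an atom between its two neighbours. To reach the thresholds, we send one of the two parts as far up as is allowed.

\begin{lemma}\label{lem:split}
Let $X\leq N$ for an integer $N$, let $k\geq1$ satisfy $\Pp{X=k}>0$, and let $2\leq L\leq\infty$. If $k>K_L(X)$, then there exists $Y\leq\max(N,k-1+L)$ with $X\lcx Y$ and $p_c(X)<p_c(Y)$.
\end{lemma}

\begin{proof}
Since $A_\ell\to A_\infty$, there is a finite $\ell\leq L$ with $k>K_\ell(X)$. For small $t\geq0$, define the law of $Y_t$ by adding to that of $X$ the signed measure
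\[
t\left(\frac{\ell-1}{\ell}\,\delta_{k-1}-\delta_k+\frac1\ell\,\delta_{k-1+\ell}\right).
\]
This preserves the mean, and $X\lcx Y_t$ for $t>0$ by Jensen's inequality. The generating function of $Y_t$ is $\psi_t=\phi+th$, with $h(x)=x^{k-1}g_\ell(x)$.

Keep $p=p_c(X)$ fixed and let $x=x_c(X)$. By implicit differentiation of \eqref{eq:fixed}, the derivative of $f_{Y_t}(p)$ at $t=0$ is $qh(x)/(1-q\phi'(x))$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\psi_t'(f_{Y_t}(p))=h'(x)+\frac{h(x)}{x}R_X(p,x)=\frac{h(x)}{x}\left(k-K_\ell(X)\right)>0.
\]
Proposition~\ref{prop:MS}\ref{MS:sign} then shows that $p_c(Y_t)>p_c(X)$ for small $t>0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:law}, and of Corollary~\ref{cor:optimal}}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The condition is sufficient by Proposition~\ref{prop:global}. It is necessary by Lemma~\ref{lem:split}, applied with $k=N$ and $L=M-N+1$.
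\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k\leq K_L(\Xm)$, and let $X\leq N$ and $Y\leq M$ satisfy $X\lcx Y$. If $N<M$, then $K_L(X)\geq k=N$ by Proposition~\ref{prop:worst}, and Proposition~\ref{prop:global} gives $p_c(X)>p_c(Y)$.

If $N=M$, consider the segment from $X_0=X$ to $X_1=Y$, with the notation of Section~\ref{sec:segment}. For $t>0$ we have $\Xm\lecx X\lcx X_t$, so $X_t$ is not distributed as $\Xm$. Proposition~\ref{prop:worst} gives $K_2(X_t)>N-1$, that is, $2z-R>N-2$. By \eqref{eq:expansion} and \eqref{eq:hj},
\[
xh'+Rh=-\sum_{j=0}^{N-2}(2z-R-j)\,d_jh_j<0.
\]
Thus $\dot p<0$ on $(0,1]$ by \eqref{eq:pdot}, and again $p_c(X)>p_c(Y)$.

Suppose now that $k>K_L(\Xm)$. There exists $X_1\leq N$ with mean $m$ and $\Pp{X_1=k}>0$. Indeed, if $k=N$, we take a law on $\{0,N\}$. Otherwise $N=M>m$, and we give a small mass to $k$ and share the rest between $0$ and $N$. Let $(X_t)$ be the segment from $\Xm$ to $X_1$. For small $t>0$, we have $\Pp{X_t=k}>0$, and $k>K_L(X_t)$ by the continuity in Lemma~\ref{lem:flow}. Since $k-1+L=M$, Lemma~\ref{lem:split} applied to $X_t$ provides the required counter-example.
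\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The equivalences in (i) and (ii) are special cases of Theorem~\ref{thm:main}. For the asymptotics, take $X=\Xm$, $p=p_c(X)$ and $x=x_c(X)$. Since $\phi''\leq m(m+1)$ and $q\leq m^{-2}$, we have $R_X(p,x)=O(1)$.

Equation \eqref{eq:fixed} reads $1-x=p^2+q(1-\phi(x))$, and $1-\phi(x)=(1-x)\phi'(\xi)$ for some $\xi\in(x,1)$. As $1-x=O(m^{-4})$ by Proposition~\ref{prop:MS}\ref{MS:f}, we have $\phi'(\xi)=m+O(m^{-2})$. Proposition~\ref{prop:MS}\ref{MS:asymp} then gives
\[
\frac1{1-x}=\frac{1-q\phi'(\xi)}{p^2}=m^4\,\frac{1-m^{-1}+O(m^{-2})}{1-2m^{-1}+O(m^{-2})}=m^4+m^3+O(m^2).
\]
Since $K_\infty(X)=\frac1{1-x}+O(1)$ and $K_2(X)=\frac2{1-x}+O(1)$, points (i) and (ii) follow. In (iii) we have $L(1-x)\to\tau$ and $x^L\to e^{-\tau}$, whence $K_L(X)\sim\kappa(\tau)m^4$.
\end{proof}

\subsection{Large critical parameters}

For $m\geq2$, Theorem~\ref{thm:max} is contained in \cite[Corollary~3]{MS26}, which states that the law of $\Xm$ is the unique maximiser for $m\geq m_1$. We therefore assume that $1<m<2$, and we write $\beta:=1-p-p^2$. We start by optimising at a fixed value of $p$.

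\begin{lemma}\label{lem:V}
For $p\in(0,\frac1m)$, the supremum of $\psi'(f_Y(p))$ over all $Y$ with mean $m$ is the number $V_m(p)$ of \eqref{eq:V}. It is achieved by $Y$ if and only if $\beta\geq(m-1)q$ and $Y$ is distributed as $\Xm$.
\end{lemma}

\begin{proof}
\emph{Step 1: laws on $\{1,2\}$.}
For real $t$, let $\chi_t(x):=x-tx(1-x)$. For $t\in[0,m-1]$, this is the generating function of $(1-t)\delta_1+t\delta_2$, and $t=m-1$ corresponds to $\Xm$. For such $t$, the convex polynomial
\[
1-p+q\chi_t(x)-x=qtx^2-(1-q+qt)x+1-p
\]
is positive at $0$ and negative at $1$, so it has a single root $x_t$ in $[0,1]$. Put $v(t):=\chi_t'(x_t)$. The square of the derivative of this polynomial at $x_t$ equals its discriminant, that is,
\[
(1-qv(t))^2=(1-q+qt)^2-4qt(1-p)=(qt-\beta)^2+4p^2(1-p).
\]
Moreover, $1-qv(t)\geq1-mq>0$. Thus the maximum of $v$ on $[0,m-1]$ is $V_m(p)$, and it is reached only at the point closest to $\beta/q$. In particular, $v(m-1)=V_m(p)$ if and only if $\beta\geq(m-1)q$.

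\step{2}{upper bound}
Let $Y$ be not distributed as $\Xm$, so that it is not carried by $\{1,2\}$. We show that $\psi'(x)<V_m(p)$, where $x:=f_Y(p)\in(0,1)$. Define the real number $t$ by $\psi(x)=\chi_t(x)$. Since $\psi\geq\chi_{m-1}$ by Proposition~\ref{prop:MS}\ref{MS:cx}, we have $t\leq m-1$.

We use the test function of the proof of \cite[Lemma~20]{MS26} for $N=2$, namely $G(i):=(i+z-1)x^{i-1}$. It satisfies
\[
G(i+1)-G(i)=(1-i)(1-x)x^{i-1}\qquad\text{for } i\geq0.
\]
Hence $G(i)\leq G(1)=z$, with equality only for $i\in\{1,2\}$. The resulting inequality $\Ec{G(Y)}<z$ reads
\[
\psi'(x)<z-(z-1)\frac{\psi(x)}{x}=1+t(2x-1)=\chi_t'(x).
\]
If $t\geq0$, then $x=x_t$, and we obtain $\psi'(x)<v(t)$. If $t<0$ and $x\geq\frac12$, we obtain $\psi'(x)<1=v(0)$. Finally, if $x<\frac12$, then $ix^{i-1}<1$ for every $i\neq1$, and again $\psi'(x)<v(0)$. In all cases, $\psi'(x)<V_m(p)$.

\step{3}{lower bound}
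Fix $t\in[0,m-1]$. For $n\geq3$, let $Y_n$ have law
\[
(1-\epsilon_n)\left((1-t)\delta_1+t\delta_2\right)+\epsilon_n\delta_n,\qquad\text{where }\epsilon_n:=\frac{m-1-t}{n-1-t}.
\]
It has mean $m$. Its generating function $\psi_n$ satisfies $\psi_n\to\chi_t$ and $\psi_n'\to\chi_t'$ uniformly on $[0,1-p^2]$, an interval which contains all the points $f_{Y_n}(p)$. By uniqueness of $x_t$, these points converge to $x_t$. Hence $\psi_n'(f_{Y_n}(p))\to v(t)$, and the supremum is at least $\max v=V_m(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
\emph{Step 1: the value of the supremum.}
Let $\Phi(p):=F_m(p,V_m(p))$, a continuous function on $(0,\frac1m)$. By Lemma~\ref{lem:V} and Proposition~\ref{prop:MS}\ref{MS:F},
\[
\Phi(p)=\sup_YF_m\left(p,\psi'(f_Y(p))\right).
\]
Proposition~\ref{prop:MS}\ref{MS:root} then shows that, for $p\in(0,\frac1m)$,
\begin{equation}\label{eq:Phi}
\Phi(p)>0\quad\Longleftrightarrow\quad p<\overline p(m).
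\end{equation}
The function $V_m$ takes its values in $[1,m]$, and it is non-increasing as a supremum of non-increasing functions. By Proposition~\ref{prop:MS}\ref{MS:F}, the function $\Phi$ is thus strictly decreasing on $(0,m^{-2}]$, and $\Phi(m^{-2})<0$. It follows that $\overline p(m)$ is its only zero in $(0,m^{-2})$.

\step{2}{when the supremum is achieved}
By Step~1, we have $p_c(Y)=\overline p(m)$ if and only if $\psi'(f_Y(p))=V_m(p)$ at $p=\overline p(m)$. By Lemma~\ref{lem:V}, this holds if and only if $Y$ is distributed as $\Xm$ and $\beta/q\geq m-1$ at $p=\overline p(m)$.

The function $\beta/q=\frac1p-\frac p{1-p}$ is strictly decreasing on $(0,1)$. It equals $1$ at $\frac12$ and $0$ at $\gamma$. Let $\pi=\pi(m)\in(\frac12,\gamma)$ be the point where it equals $m-1$. The supremum is then achieved if and only if $\overline p(m)\leq\pi$. Since $m\pi=1-\frac{\pi(2\pi-1)}{1-\pi}<1$, we may apply \eqref{eq:Phi} at $\pi$, and this condition becomes $\Phi(\pi)\leq0$.

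At $p=\pi$, we have $(m-1)q=\beta$ and $V_m(p)=s/q$, with $s$ as in \eqref{eq:H}. Therefore
\[
q\,\Phi(p)=(1-p)^2(1-mp)s-\beta(1-s^2)=(1-p)^3s-\beta(1-p)s-\beta(1-s^2)=H(p).
\]
So the supremum is achieved if and only if $H(\pi(m))\leq0$.

\step{3}{the sign of $H$}
On $[\frac12,\gamma]$, we have
\[
s'=-\frac{2-3p}{\sqrt{1-p}}\in[-1,0],\qquad0<s<\frac3{10},\qquad\frac3{10}<1-p\leq\frac12,\qquad0\leq\beta\leq\frac14.
\]
Hence $J:=1+s(1-p-s)$ satisfies $J\geq1$ and $|J'|=|s'(1-p-2s)-s|\leq1$. We deduce that
\[
H'=-3(1-p)^2s+(1-p)^3s'+(1+2p)J-\beta J'\geq-\frac9{40}-\frac18+2-\frac14>0.
\]
Also $H(\frac12)\leq\frac3{80}-\frac14<0$ and $H(\gamma)>0$. Thus $H$ has a single zero $p_*$ in $[\frac12,\gamma]$. The condition $H(\pi(m))\leq0$ is equivalent to $\pi(m)\leq p_*$, that is, to $m\geq m_*$. This proves (i) and (ii). Direct evaluation gives $H(0.61202)<0<H(0.61203)$, and so $1.0563<m_*<1.0565$.

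\step{4}{means close to $1$}
For $p\geq\gamma$ we have $\beta\leq0$, hence $V_m(p)=1$ and
\[
\Phi(p)=F_m(p,1)=(1-p)^3(1-(m-1)p)-(m-1).
\]
The right-hand side is strictly decreasing in $p\in(0,1)$. As $1-\gamma=\gamma^2$, it is non-negative at $p=\gamma$ exactly when
\[
m\leq1+\frac{\gamma^6}{1+\gamma^7}=\frac{41+9\sqrt5}{58}.
\]
For such $m$ we have $\gamma<m^{-2}$, so Step~1 gives $\overline p(m)\geq\gamma$. This proves (iii).
\end{proof}

\end{document}
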